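\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corOne}{Corollary 1}
\newtheorem*{corTwo}{Corollary 2}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
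\newcommand{\step}[1]{\vspace{7pt}\emph{#1}\quad}

\begin{document}

\title{\Large{CORNERS WITH A SIDE OF PRESCRIBED COMPOSITION IN POWERS OF A FINITE GROUP}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite group and $A$ a dense subset of $(G^n)^k$. This paper asks when $A$ must contain a $k$-dimensional corner whose side has exactly $n_g$ coordinates equal to $g$, for each $g\in G$. If the $n_g$ are large and comparable, the answer is that this happens if and only if $\sum_g n_g(g-1)$ lies in the $(k+1)^{\mathrm{th}}$ power of the augmentation ideal of $\bbZ[G]$, and in that case $A$ contains a positive proportion of all such corners. This extends the density form of the Frankl--R\"odl forbidden-distance theorem from pairs of points to corners of every dimension and progressions of every length. The main new tool is a qualitative version of Borell's reverse hypercontractivity for cylinder intersections.
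\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a non-trivial finite group, let $k,n\geq 1$, and let $\Gamma:=G^n$. The \textbf{corner} with base $y\in\Gamma^k$ and side $d\in\Gamma$ consists of the points
\begin{equation}\label{eq:corner}
(dy_1,\ldots,dy_j,y_{j+1},\ldots,y_k),\qquad j=0,1,\ldots,k.
\end{equation}
If $G$ is Abelian, a linear change of coordinates turns this into the usual corner $\{y,y+de_1,\ldots,y+de_k\}$. For non-Abelian groups, it is the pattern found in dense subsets of powers of amenable groups by Bergelson, McCutcheon and Zhang~\cite{BMZ} when $k=2$, and by Austin~\cite{Aus} in general. In the finite setting, hypergraph removal shows that a dense subset of $\Gamma^k$ contains a positive proportion of all corners. However, it gives little control over their sides.

When $k=1$ one has very precise control. Frankl and R\"odl~\cite{FR} proved that a dense subset of $\bbF_2^n$ contains two points at any prescribed even Hamming distance between $\alpha n$ and $(1-\alpha)n$. The present paper solves the corresponding problem for all $k$.

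The \textbf{composition} of $d\in\Gamma$ is the vector $\bn=(n_g)_{g\in G}$, where $n_g$ is the number of coordinates of $d$ equal to $g$. Its \textbf{weight} is $w:=\sum_{g\neq 1_G}n_g$. Let $I\subseteq\bbZ[G]$ be the augmentation ideal. We say that $\bn$ is \textbf{$\alpha$-balanced} if $n_g\geq\alpha w$ for every $g\in G$, including the identity, and that it is \textbf{admissible} if
\[\sum_{g\in G}n_g(g-1)\in I^{k+1}.\]
This is a congruence condition, since $D:=|I/I^{k+1}|$ is finite. Let $\Lambda_\bn(A)$ be the probability that the corner~(\ref{eq:corner}) lies in $A$, when $y$ is uniform and $d$ is independent and uniform among elements of composition $\bn$.

\begin{thmA}
Fix $G$ and $k$.
\begin{enumerate}
\item[(1)] For all $\alpha,\delta>0$ there are $c>0$ and $w_0$ with the following property. For any $n$, if $A\subseteq\Gamma^k$ has density at least $\delta$, and $\bn$ is an admissible, $\alpha$-balanced composition of weight at least $w_0$, then $\Lambda_\bn(A)\geq c$.
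\item[(2)] For any $n$ there is a set $A\subseteq\Gamma^k$ of density at least $D^{-k}$ such that $\Lambda_\bn(A)=0$ for every inadmissible $\bn$.
\end{enumerate}
\end{thmA}

In particular, the congruence does not depend on $\delta$, and if $G$ is perfect then there is no congruence at all. Here are two more special cases.

\begin{corOne}
For all $k$ and $\alpha,\delta>0$ there is $w_0$ such that, if $w_0\leq w\leq(1-\alpha)n$ and $2^k\mid w$, then every subset of $(\bbF_2^n)^k$ of density at least $\delta$ contains a corner whose side has weight exactly $w$. If $2^k\nmid w$, then this fails for some set of density at least $2^{-k^2}$.
\end{corOne}

\begin{corTwo}
For $p$ prime, $1\leq k<p$ and $\alpha,\delta>0$, there are $c>0$ and $w_0$ with the following property. Suppose that $\bn$ is $\alpha$-balanced, has weight at least $w_0$, and satisfies
\begin{equation}\label{eq:powersums}
\sum_{g\in\bbF_p}n_gg^j=0\qquad\hbox{in }\bbF_p\hbox{ for }j=1,\ldots,k.
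\end{equation}
Then every subset of $\bbF_p^n$ of density at least $\delta$ contains a proportion at least $c$ of the $(k+1)$-term progressions whose difference has composition $\bn$. If~(\ref{eq:powersums}) fails, then some set of density at least $p^{-k}$ contains none of them.
\end{corTwo}

The theorems of~\cite{FR}, and their extensions by Keevash and Long~\cite{KL}, give exponential bounds for pairs of words. The general intersection theorem in~\cite{FR} needs every cell of the intersection pattern to be large, whereas most cells of a corner are empty once $k\geq2$. From the side of Szemer\'edi's Theorem, Furstenberg and Katznelson~\cite{FK} can place the side in an IP set, and Cook and Magyar~\cite{CM} can place the difference of a progression in a suitable algebraic variety. Neither result prescribes its weight.

An averaged form of our question, in which the coordinates of $d$ are drawn independently from a given measure on $G$, is a case of the same-set hitting problem of H\k{a}z\l a, Holenstein and Mossel~\cite{HHM}. They solved that problem for two points, and for distributions with correlation less than one, which excludes corners with $k\geq 2$. Bhangale, Khot, Liu and Minzer~\cite{BKLM} have recently proved a counting lemma for three-term progressions with restricted differences. On the way to Theorem A we settle the averaged question for all $G$, all $k$ and all measures of full support: see Corollary~\ref{cor:biased} and Lemma~\ref{lem:removal}.

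The heart of the proof is the following result, which may have other uses. Given a family $\cF$ of subsets of a finite set $V$, an \textbf{$\cF$-cylinder intersection} in a product $\prod_{a\in V}\Omega_a$ is a set $\bigcap_{f\in\cF}A_f$, where $A_f$ is Borel and depends only on the coordinates in $f$.

\begin{thmB}
For all $V$, $\cF$, $0<\rho<1$ and $\delta>0$ there is $c>0$ with the following property in every dimension $n$. Let $(Y_a)_{a\in V}$ be any coupling of standard Gaussian vectors in $\bbR^n$ such that, for each $f\in\cF$, the vectors $(Y_a)_{a\in f}$ are independent. Let
\[X_a:=\rho Y_a+\sqrt{1-\rho^2}\,N_a,\]
where the $N_a$ are standard Gaussian vectors, independent of each other and of $(Y_a)_a$. If $E\subseteq(\bbR^n)^V$ is an $\cF$-cylinder intersection of standard Gaussian measure at least $\delta$, then $(X_a)_a\in E$ with probability at least $c$.
\end{thmB}

The coupling need not be jointly Gaussian, nor independent across the $n$ coordinates. When $\cF$ consists of singletons, Theorem B follows from Borell's reverse hypercontractivity~\cite{Bor}. In general we work in an ultraproduct, as in Elek and Szegedy~\cite{ES}, and remove the faces of $\cF$ one at a time, as in Tao's infinitary proof of hypergraph removal~\cite{Tao}. Two further ingredients are needed. Lemma~\ref{lem:freeze} freezes the information carried by a maximal face at a generic value. Proposition~\ref{prop:positive} shows that this value can be approached from almost every starting point $(Y_a)_a$ without disturbing the other faces. The latter is a relative of the `It Ain't Over Till It's Over' Theorem~\cite{MOO}, conditional on all lower-order information. Our use of a martingale to prove it has a precedent in~\cite{EWW}, and the link between entropy decay and reverse hypercontractivity is developed in~\cite{MOS}.

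Theorem B gives many corners whose composition is close to $\bn$. To reach $\bn$ itself, we show that $\Lambda_\bn(A)$ is H\"older continuous along cosets of $I^{k+1}$, uniformly in $A$ and $n$ (Theorem~\ref{thm:holder}). This combines a standard random self-reduction with the box-norm estimate of Babai, Nisan and Szegedy~\cite{BNS}, applied to modular sums much as in~\cite{VW}.

The constants in Theorem A(1) and Theorem B come from compactness, and we obtain no bounds for them. Some lower bound on $n_{1_G}$ is necessary, since a Hamming ball of radius $n/2-\sqrt n$ in $\bbF_2^n$ is dense and has no nearly antipodal points. Our method also needs every other letter to occur in the side, so it does not treat restricted differences as~\cite{FK} and~\cite{BKLM} do, and it does not solve the general problem of~\cite{HHM}. What replaces admissibility when some letters are absent?

\section{Generalities on ultraproducts and faces}

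\subsection{Preliminaries}

Fix a non-principal ultrafilter on $\bbN$, and write $\lim_m$ for limits along it. Given probability spaces $(\Omega^{(m)},P^{(m)})$, let $(\Omega,P)$ be their ultraproduct with its Loeb measure (see~\cite{ES}, for instance). An \textbf{internal variable} $u$ is a sequence of random variables $u^{(m)}$ on $\Omega^{(m)}$, with values in standard Borel spaces. Assertions that internal variables are independent, Gaussian, or functions of one another are understood to hold for each $m$.

Let $\Sigma(u)$ be the $\sigma$-algebra on $\Omega$ generated by ultraproducts of events $\{u^{(m)}\in B^{(m)}\}$ with $B^{(m)}$ Borel. Every bounded $\Sigma(u)$-measurable function agrees a.e.\ with $\lim_m\phi^{(m)}(u^{(m)})$ for some uniformly bounded Borel functions $\phi^{(m)}$, and its integral is the limit of their integrals. Thus the measure algebra of $\Sigma(u)$ depends only on the laws of the $u^{(m)}$. Note that $\Sigma(u,v)$ is usually much larger than $\Sigma(u)\vee\Sigma(v)$.

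\begin{lem}\label{lem:cyl}
Let $u_1,\ldots,u_r$ be functions of an internal variable $u$, where $r\geq1$, and let $u_0$ be a function of each of them. If $u$ and $v$ are conditionally independent given $u_0$, then every integrable $\Sigma(u)$-measurable $\phi$ satisfies
\[\E\Big(\phi\,\Big|\,\bigvee_{b=1}^r\Sigma(u_b,v)\Big)=\E\Big(\phi\,\Big|\,\bigvee_{b=1}^r\Sigma(u_b)\Big).\]
Hence the same conditional expectation is obtained on any $\sigma$-algebra between these two.
\end{lem}

When $u$ and $v$ are independent, we take $u_0$ constant and do not mention it.

\begin{proof}
By approximation and subtraction, we may assume that $\phi$ is bounded and the right-hand side vanishes. We must show that $\phi$ is orthogonal to any product $\prod_b\psi_b$ in which $\psi_b$ is bounded and $\Sigma(u_b,v)$-measurable. Represent all these functions by sequences as above. For each $m$, conditional independence gives a Borel map $\Theta$ such that $(u,v)$ has the same law as $(u,\Theta(u_0,t))$, where $t$ is uniform in $[0,1]$ and independent of $u$. By Fubini's Theorem, some $t_m$ satisfies
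\[\Big|\E\,\phi^{(m)}(u)\prod_b\psi_b^{(m)}(u_b,v)\Big|\leq\Big|\E\,\phi^{(m)}(u)\prod_b\psi_b^{(m)}(u_b,\Theta(u_0,t_m))\Big|.\]
The $b^{\mathrm{th}}$ factor on the right is a function of $u_b$, so the right-hand side has limit zero.
\end{proof}

\subsection{Freezing a maximal face}

Let $(X_a)_{a\in V}$ be independent internal variables. For $e\subseteq V$ write $X_e:=(X_a)_{a\in e}$, and abbreviate $e\setminus\{a\}$ to $e-a$. A \textbf{down-set} is a non-empty family $\cK$ of subsets of $V$ which is closed under taking subsets. We set
\[\Sigma_\cK:=\bigvee_{e\in\cK}\Sigma(X_e),\qquad\cK|f:=\{e\in\cK\,|\ e\subseteq f\},\qquad\partial e:=\{e'\,|\ e'\subsetneq e\}.\]

\begin{lem}\label{lem:freeze}
Let $e\neq\emptyset$ be a maximal member of a down-set $\cK$, and let $\cK':=\cK\setminus\{e\}$. Suppose that $H_f\in\Sigma_{\cK|f}$ for $f\in\cF$, and that $P(\bigcap_fH_f)>0$. Then there are sets $H_f^*\in\Sigma_{\cK'|f}$ with the following properties:
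\begin{itemize}
\item[i)] $H_f^*=H_f$ unless $e\subseteq f$;
\item[ii)] $P(\bigcap_fH_f^*)>0$;
\item[iii)] for every $\eta>0$ there is $C\in\Sigma(X_e)$ such that $P(C\,|\,\Sigma_{\partial e})>0$ a.s., and such that, for all $f$,
\[P\big(H_f\triangle H_f^*\,\big|\,\Sigma(X_e)\big)\leq\eta\qquad\hbox{a.e. on }C.\]
\end{itemize}
\end{lem}

It is important that the sets $H_f^*$ do not depend on $\eta$.

\begin{proof}
Every member of $\cK'$ omits some element of $e$, so
\[\Sigma_{\partial e}\subseteq\Sigma_{\cK'}\subseteq\bigvee_{b\in e}\Sigma(X_{V-b}).\]
Lemma~\ref{lem:cyl}, with $u=X_e$, $u_b=X_{e-b}$ and $v=X_{V\setminus e}$, now shows that $\Sigma(X_e)$ and $\Sigma_{\cK'}$ are relatively independent over $\Sigma_{\partial e}$.

Each $H_f$ is generated by countably many sets from $\Sigma(X_e)$ and $\Sigma_{\cK'|f}$. We may therefore write
\[1_{H_f}=h_f(\xi,\sigma_f),\]
where $\xi,\sigma_f:\Omega\to[0,1]$ are measurable for $\Sigma(X_e)$ and $\Sigma_{\cK'|f}$ respectively, and $h_f$ is a $\{0,1\}$-valued Borel function which ignores its first argument unless $e\subseteq f$. Let $\kappa$ and $\kappa'$ be the conditional laws of $\xi$ and of $\sigma:=(\sigma_f)_f$ given $\Sigma_{\partial e}$. By relative independence, $\kappa$ is also the conditional law of $\xi$ given $\Sigma_{\cK'}$, and $\kappa'$ is that of $\sigma$ given $\Sigma(X_e)$.

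For $0<t<1$, let $\xi^t$ be the $t$-quantile of $\kappa$. It is $\Sigma_{\partial e}$-measurable, so
\[H_f^t:=\{h_f(\xi^t,\sigma_f)=1\}\in\Sigma_{\cK'|f},\]
and these sets satisfy (i). Moreover
\begin{equation}\label{eq:sections}
\int_0^1P\Big(\bigcap_fH_f^t\Big)\,\mathrm{d}t=P\Big(\bigcap_fH_f\Big)>0.
\end{equation}

Define a random pseudometric on $[0,1]$ by
\[\Delta(s,s'):=\sum_f\int|h_f(s,z_f)-h_f(s',z_f)|\,\kappa'(\mathrm{d}z).\]
It is jointly Borel in $(\kappa',s,s')$, and it is separable because $L^1(\kappa')$ is separable. Consequently, for each value of $(\kappa,\kappa')$, all $\Delta$-balls around $\kappa$-a.e.\ point have positive $\kappa$-measure. By Fubini's Theorem, a.e.\ $t$ is such that almost surely
\[\kappa\{s\,|\ \Delta(s,\xi^t)\leq\eta\}>0\qquad\forall\eta>0.\]
By~(\ref{eq:sections}) we may choose such a $t$ for which $H_f^*:=H_f^t$ satisfies (ii). Finally, let $C:=\{\Delta(\xi,\xi^t)\leq\eta\}$. Its conditional probability given $\Sigma_{\partial e}$ is the $\kappa$-measure above, and
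\[\sum_fP\big(H_f\triangle H_f^*\,\big|\,\Sigma(X_e)\big)=\Delta(\xi,\xi^t),\]
so (iii) holds.
\end{proof}

\section{Noisy observations and positivity}\label{sec:positive}

In this section $0<\rho<1$ and $\rho^2$ is rational. A \textbf{$\rho$-correlated pair} is an internal variable $(X,Y)$ in which $Y$ is a standard Gaussian vector, of a dimension that may depend on $m$, and $X=\rho Y+\sqrt{1-\rho^2}N$ for an independent standard Gaussian vector $N$.

\begin{prop}\label{prop:positive}
Let $(X,Y)$ be a $\rho$-correlated pair, let $W$ be an internal variable independent of it, and let $W_1,\ldots,W_r$ be functions of $W$, where $r\geq0$. Set $\cC:=\bigvee_b\Sigma(X,Y,W_b)$. If $C\in\Sigma(X,W)$, then
\[P\big(C\,\big|\,\Sigma(W)\vee\cC\big)>0\ \hbox{a.s.}\quad\Longrightarrow\quad P\big(C\,\big|\,\Sigma(Y,W)\vee\cC\big)>0\ \hbox{a.s.}\]
\end{prop}

The usual analytic tools are not directly available after conditioning on $\cC$, which determines the whole of $X$ when $r\geq 1$. However, independence and rotational symmetry both survive, and these will suffice.

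\subsection{A family of $\sigma$-algebras indexed by subspaces}

Let $\mathcal{H}$ be the inner product space of finitely supported real sequences. Enlarging the probability spaces, take a sequence $\omega=(\omega_i)_{i\geq1}$ of independent standard Gaussian vectors, independent of $W$, and put $\omega(\theta):=\sum_i\theta_i\omega_i$ for $\theta\in\mathcal{H}$. We may assume that $X=\omega(\bx)$ and $Y=\omega(\by)$ for unit vectors with $\langle\bx,\by\rangle=\rho$. For a finite-dimensional subspace $U\leq\mathcal{H}$, define
\[\cG(U):=\Sigma(\omega|_U,W)\vee\bigvee_{b=1}^r\Sigma(\omega,W_b).\]
We write $U+\theta$ for $U+\bbR\theta$.

Apply Lemma~\ref{lem:cyl} to $u=(X,Y,W)$ and its functions $W$ and $(X,Y,W_b)$, with $v$ the restriction of $\omega$ to $\{\bx,\by\}^\perp$. This gives
\[P(C\,|\,\cG(0))=P(C\,|\,\Sigma(W)\vee\cC)>0\quad\hbox{a.s.}\]
Since $\cG(\bbR\by)\supseteq\Sigma(Y,W)\vee\cC$, it suffices to prove that $P(C\,|\,\cG(\bbR\by))>0$ a.s.

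\begin{lem}\label{lem:relind}
If $U_1$, $U_2$, $U_3$ are mutually orthogonal, then $\cG(U_1+U_2)$ and $\cG(U_1+U_3)$ are relatively independent over $\cG(U_1)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:cyl} to $u=(\omega|_{U_1+U_2},W)$ and its functions $(\omega|_{U_1},W)$ and $(\omega|_{U_1+U_2},W_b)$, with $v=\omega|_{(U_1+U_2)^\perp}$. The larger $\sigma$-algebra in that lemma contains $\cG(U_1+U_3)$, and the smaller is contained in $\cG(U_1)$. So if $\phi$ is bounded and $\Sigma(u)$-measurable, then $\E(\phi\,|\,\cG(U_1+U_3))$ is $\cG(U_1)$-measurable. This remains true after multiplying $\phi$ by a bounded $\cG(U_1)$-measurable function, and such products span a dense subspace of $L^2(\cG(U_1+U_2))$.
\end{proof}

Now fix $0<\eps<\delta<1$, put $\ell:=\log(1/\eps)$, and define
\[B:=\{P(C\,|\,\cG(0))\geq\delta\},\qquad F:=\left\{\begin{array}{ll}1&\hbox{on }C\cup B^{\mathrm{c}}\\ \eps&\hbox{elsewhere.}\end{array}\right.\]
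Then $F$ is $\cG(\bbR\bx)$-measurable. Let
\[M_U:=\E(F\,|\,\cG(U)),\qquad S(U):=\E\log(1/M_U).\]
We have $\eps\leq M_U\leq1$ for all $U$, and $M_0\geq\delta$.

Let $O$ be an orthogonal map of $\mathcal{H}$ which fixes $\bx$ and moves only a finite-dimensional subspace. Replacing $\omega$ by $\omega\circ O$ induces an automorphism of the measure algebra of $\Sigma(\omega,W)$. It fixes $C$ and carries $\cG(U)$ to $\cG(OU)$. It therefore fixes $B$ and $F$, and carries $M_U$ to $M_{OU}$. Appeals to `symmetry' below refer to these automorphisms.

\subsection{The effect of one weak observation}

In the next two lemmas, $\theta_1,\ldots,\theta_s$ are orthonormal vectors which are orthogonal to $U$ and all have the same inner product with $\bx$. We set
\[R_i:=M_{U+\theta_i}/M_U\qquad\hbox{and}\qquad h(t):=t\log t-t+1\geq0.\]
By symmetry, the joint law of $R_1,\ldots,R_s$ is invariant under permutations.

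\begin{lem}\label{lem:entropy}
The $R_i$ are conditionally independent given $\cG(U)$, and
\[\sum_{i=1}^s\E(h(R_i)\,|\,\cG(U))\leq\log(1/M_U).\]
In particular,
\[\E\,h(R_1)\leq S(U)/s\qquad\hbox{and}\qquad\sum_{i=1}^sP(R_i\leq1/2\,|\,\cG(U))\leq7\ell.\]
\end{lem}

\begin{proof}
The independence follows from Lemma~\ref{lem:relind}, taking $U_2=\bbR\theta_i$ and $U_3$ to be the span of $\theta_1,\ldots,\theta_{i-1}$. Let $R:=F/M_U$, so that $R_i=\E(R\,|\,\cG(U+\theta_i))$, and let $\Pi:=\prod_iR_i$. Write $\E'$ for conditional expectation on $\cG(U)$. Then $\E'R=\E'R_i=\E'\Pi=1$, and hence $\E'R\log(\Pi/R)\leq\E'(\Pi-R)=0$. Therefore
\[\sum_i\E'h(R_i)=\sum_i\E'R\log R_i=\E'R\log\Pi\leq\E'R\log R\leq\log(1/M_U).\]
The final assertions follow from symmetry and the fact that $h\geq1/7$ on $(0,1/2]$.
\end{proof}

Thus the probability of a large drop is $O(1/s)$. We need it to be $o(1/s)$, and the gain comes from the following case of the Frankl--R\"odl Theorem~\cite{FR}: for each $\beta>0$ there is a multiple $q$ of $3$ such that any subset of $\{\pm1\}^q$ with no two points at Hamming distance $2q/3$ has size at most $\beta2^q$.

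\begin{lem}\label{lem:nojump}
For each $\eta>0$ there is $s_0=s_0(\eps,\eta)$ such that
\[P(R_1\leq1/4)\leq\eta/s\qquad\hbox{whenever }s\geq s_0.\]
\end{lem}

\begin{proof}
Let $p:=P(R_1\leq1/4)$, and assume that $s\geq4$.

\step{Step 1.} Let $\theta^*:=(\theta_1+\cdots+\theta_4)/2$ and $R^*:=M_{U+\theta^*}/M_U$. Applying Lemma~\ref{lem:entropy} to $\lfloor s/4\rfloor\geq s/8$ disjoint sums of this kind gives
\begin{equation}\label{eq:star}
P(R^*\leq1/2)\leq56\ell/s.
\end{equation}
Also, let $p_i:=P(R_i\leq1/4\,|\,\cG(U))$. Then $\sum_ip_i\leq7\ell$, so conditional independence and symmetry give
\begin{equation}\label{eq:pair}
P(R_1\leq1/4,\ R_2\leq1/4)=\E\,p_1p_2\leq\frac{49\ell^2}{s(s-1)}.
\end{equation}

\step{Step 2.} Given $\beta$, choose $q$ as above, and choose orthonormal $\zeta_1,\ldots,\zeta_q$ orthogonal to $U$, $\bx$ and $\theta^*$. For $z\in\{\pm1\}^q$, set
\[\theta_z:=\frac12\theta^*+\sqrt{\frac{3}{4q}}\sum_{i=1}^qz_i\zeta_i\qquad\hbox{and}\qquad Z_z:=\{M_{U+\theta_z}\leq M_U/4\}.\]
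Each $\theta_z$ is a unit vector orthogonal to $U$, and $\langle\theta_z,\bx\rangle=\langle\theta_1,\bx\rangle$. Hence $P(Z_z)=p$ by symmetry. If $z$ and $z'$ are at distance $2q/3$, then
\[\langle\theta_z,\theta_{z'}\rangle=\frac14+\frac{3}{4q}\Big(-\frac q3\Big)=0,\]
so by symmetry $P(Z_z\cap Z_{z'})$ equals the probability in~(\ref{eq:pair}).

Apply Lemma~\ref{lem:relind} with $U_1=U+\theta^*$, with $U_2$ spanned by the component of $\bx$ orthogonal to $U_1$, and with $U_3$ spanned by the $\zeta_i$. It gives $M_{U_1+U_3}=M_{U_1}$. Since $U+\theta_z\leq U_1+U_3$, it follows that
\[\E(R^*\,|\,\cG(U+\theta_z))=M_{U+\theta_z}/M_U.\]
This is at most $1/4$ on $Z_z$, so Markov's Inequality gives
\begin{equation}\label{eq:half}
P(Z_z\cap\{R^*\leq1/2\})\geq p/2.
\end{equation}

\step{Step 3.} At any point of $\Omega$, either at most $\beta2^q$ of the events $Z_z$ occur, or two of them occur whose indices are at distance $2q/3$. Summing~(\ref{eq:half}) over $z$, and using~(\ref{eq:star}) and~(\ref{eq:pair}), we obtain
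\[2^q\cdot\frac p2\leq\beta2^q\cdot\frac{56\ell}{s}+2^q\cdot4^q\cdot\frac{49\ell^2}{s(s-1)}.\]
Choose $\beta$ small in terms of $\eta/\ell$, and then $s_0$ large.
\end{proof}

\subsection{Proof of positivity}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
Choose $K$ so that $J:=\rho^2K$ is an integer and $(1-\rho^2)K\geq s_0(\eps,1/\ell)$. Comparing Gram matrices, we see that there are orthonormal $\theta_1,\ldots,\theta_K$ with
\[\bx=\frac{\theta_1+\cdots+\theta_K}{\sqrt K}\qquad\hbox{and}\qquad\by=\frac{\theta_1+\cdots+\theta_J}{\sqrt J}.\]
Let $U_j$ be the span of the first $j$ of them. For $j<J$, the preceding lemmas apply to $U_j$ and the remaining $s=K-j\geq(1-\rho^2)K$ vectors. The ratio $R:=M_{U_{j+1}}/M_{U_j}$ has mean $1$ and is at least $\eps$, and
\[S(U_{j+1})-S(U_j)=\E(R-1-\log R).\]
For $t\geq1/4$ one has $t-1-\log t\leq4h(t)$, since both sides vanish to second order at $1$ and their second derivatives satisfy $1/t^2\leq4/t$. For $\eps\leq t<1/4$ one has $t-1-\log t\leq\ell$. Lemmas~\ref{lem:entropy} and~\ref{lem:nojump} therefore give
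\[S(U_{j+1})-S(U_j)\leq\frac{4S(U_j)+1}{s}\leq\frac{4(S(U_j)+1)}{(1-\rho^2)K}.\]
Iterating this, we arrive at a bound which does not involve $\eps$:
\[S(U_J)+1\leq\exp\Big(\frac{4}{1-\rho^2}\Big)\big(1+\log(1/\delta)\big).\]

Now let $Z:=B\cap\{P(C\,|\,\cG(\bbR\by))=0\}$. This set lies in $\cG(U_J)$, and $F=\eps$ a.e.\ on it. Hence $M_{U_J}=\eps$ a.e.\ on $Z$, and $P(Z)\log(1/\eps)\leq S(U_J)$. Since $Z$ does not depend on $\eps$, it is negligible. Finally, $P(B)\to1$ as $\delta\to0$.
\end{proof}

\begin{cor}\label{cor:positive}
Let $(X_a,Y_a)$, $a\in e$, be independent $\rho$-correlated pairs, where $e\neq\emptyset$, and let
\[\cL:=\bigvee_{a\in e}\Sigma(Y_e,X_{e-a}).\]
If $C\in\Sigma(X_e)$ and $P(C\,|\,\Sigma_{\partial e})>0$ a.s., then $P(C\,|\,\cL)>0$ a.s.
\end{cor}

\begin{proof}
Write $Z_a:=(X_a,Y_a)$, and for $T\subseteq e$ let
\[\cL_T:=\bigvee_{a\in T}\Sigma(Y_a,Z_{e-a})\vee\bigvee_{a\in e\setminus T}\Sigma(Z_{e-a}).\]
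Thus $\cL_e=\cL$. Lemma~\ref{lem:cyl}, with $u=X_e$, $u_b=X_{e-b}$ and $v=(Y_a-\rho X_a)_{a\in e}$, gives $P(C\,|\,\cL_\emptyset)=P(C\,|\,\Sigma_{\partial e})>0$.

Given $a\in e\setminus T$, let $W:=Z_{e-a}$. For $b\in e-a$, let $W_b:=(Y_b,Z_{e-a-b})$ if $b\in T$, and $W_b:=Z_{e-a-b}$ otherwise. In the notation of Proposition~\ref{prop:positive} for the pair $(X_a,Y_a)$, we have
\[\cL_T=\Sigma(W)\vee\cC\qquad\hbox{and}\qquad\cL_{T\cup\{a\}}=\Sigma(Y_a,W)\vee\cC.\]
So positivity passes from $T$ to $T\cup\{a\}$, and eventually to $e$.
\end{proof}

\section{Cylinder intersections under noise}

\subsection{The Gaussian theorem}

\begin{proof}[Proof of Theorem B]
We may assume that $\rho^2$ is rational. Indeed, if $\rho<\rho'<1$, then noise with parameter $\rho$ is noise with parameter $\rho/\rho'$ followed by noise with parameter $\rho'$, and the intermediate vectors again satisfy the hypotheses on $(Y_a)_a$.

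Suppose there is a sequence of counterexamples, with sets $A_f^{(m)}$, for which the probabilities tend to zero. On the ultraproduct of the spaces in which $(X_V,Y_V)$ takes its values, consider two Loeb measures. The first, $Q$, comes from the given laws. The second, $P$, comes from the laws under which the $\rho$-correlated pairs $(X_a,Y_a)$ are independent. By hypothesis,
\begin{equation}\label{eq:agree}
P=Q\quad\hbox{on }\Sigma(X_f,Y_f)\qquad\forall f\in\cF.
\end{equation}
We will prove the following for every down-set $\cK$ whose members are each contained in a member of $\cF$:
\begin{equation}\label{eq:claim}
H_f\in\Sigma_{\cK|f}\ \ \forall f\in\cF\quad\hbox{and}\quad P\Big(\bigcap_fH_f\Big)>0\quad\Longrightarrow\quad Q\Big(\bigcap_fH_f\Big)>0.
\end{equation}
For the largest such $\cK$, and the ultraproducts $H_f$ of the sets $A_f^{(m)}$, this gives the desired contradiction.

The proof of~(\ref{eq:claim}) is by induction on $|\cK|$, and it is trivial when $\cK=\{\emptyset\}$. Otherwise, let $e\in\cK$ be maximal, and let $\cK'$ and $H_f^*$ be given by Lemma~\ref{lem:freeze} under $P$. Put $H^*:=\bigcap_fH_f^*$. By the inductive hypothesis,
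\[c:=Q(H^*)>0.\]
Now take $C$ from part (iii) of that lemma, with $\eta:=c/(2|\cF|)$. By Corollary~\ref{cor:positive}, the function
\[\tau:=\frac{1_C}{P(C\,|\,\cL)}\]
is defined almost everywhere. It is non-negative and $\Sigma(X_e,Y_e)$-measurable, and $\E(\tau\,|\,\cL)=1$. By~(\ref{eq:agree}), this holds under $Q$ as well as $P$.

\step{Step 1: The tilt does not affect $H^*$.} Under $Q$, the variables $(X_e,Y_e)$ and $X_{V\setminus e}$ are conditionally independent given $Y_e$, because the noise vectors $N_a$ are independent. So Lemma~\ref{lem:cyl}, with $u_0=Y_e$ and $u_a=(Y_e,X_{e-a})$, gives
\[\E_Q\Big(\tau\,\Big|\,\bigvee_{a\in e}\Sigma(Y_e,X_{V-a})\Big)=1.\]
This $\sigma$-algebra contains $\Sigma_{\cK'}$, and hence $H^*$. Therefore $\int_{H^*}\tau\,\mathrm{d}Q=c$.

\step{Step 2: After tilting, $H_f$ is close to $H_f^*$.} We need only consider $f\supseteq e$. Then $\tau$, $H_f$ and $H_f^*$ are all $\Sigma(X_f,Y_f)$-measurable, so we may compute under $P$. Under that measure, $X_V$ and $Y_e$ are conditionally independent given $X_e$. Using Lemma~\ref{lem:cyl} with $r=1$, and recalling that $\tau$ vanishes outside $C$, we obtain
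\[\int_{H_f\triangle H_f^*}\tau\,\mathrm{d}Q=\int_{H_f\triangle H_f^*}\tau\,\mathrm{d}P=\int\tau\cdot P\big(H_f\triangle H_f^*\,\big|\,\Sigma(X_e)\big)\,\mathrm{d}P\leq\eta.\]

Together these steps give $\int_{\bigcap_fH_f}\tau\,\mathrm{d}Q\geq c-|\cF|\eta=c/2$, which proves~(\ref{eq:claim}).
\end{proof}

\subsection{Biased products in a finite group}

From now on $V=\{0,1,\ldots,k\}$, and cylinder intersections are taken with respect to the family of $k$-element subsets of $V$. For $E\subseteq\Gamma^{k+1}$ and $d\in\Gamma$, let $\phi_E(d)$ be the proportion of the tuples $(x_0,\ldots,x_k)$ with $x_0x_1\cdots x_k=d$ that lie in $E$.

\begin{cor}\label{cor:biased}
For all $\beta,\delta>0$ there is $c=c(G,k,\beta,\delta)>0$ with the following property. If $\mu$ is a probability measure on $G$ with $\min_g\mu(g)\geq\beta$, and $E\subseteq\Gamma^{k+1}$ is a cylinder intersection of density at least $\delta$, then
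\[\int_\Gamma\phi_E\,\mathrm{d}\mu^{\otimes n}\geq c.\]
\end{cor}

\begin{proof}
For $y\in\bbR^G$, let $\Psi(y)\in G$ be the index of its largest coordinate, with ties broken in a fixed order. Let $Y$ be standard Gaussian in $\bbR^G$, and let $X$ be obtained from it by noise with parameter $\rho$. By permutation symmetry, the conditional law of $\Psi(X)$ given $\Psi(Y)$ is as follows: keep $\Psi(Y)$ with probability $1-\eps$, and otherwise resample it uniformly. Here $\eps\to0$ as $\rho\to1$. Fix $\rho$ so that $\eps':=1-(1-\eps)^{k+1}\leq\beta$. Then
\[\mu=\eps'\cdot\mathrm{unif}+(1-\eps')\mu'\]
for some probability measure $\mu'$.

Choose $d'$ according to $(\mu')^{\otimes n}$, and then choose $x'\in\Gamma^{k+1}$ uniformly among tuples with product $d'$. Any $k$ of the $x'_a$ are independent and uniform. Given $x'$, let the $Y_{a,i}\in\bbR^G$ be independent standard Gaussian vectors conditioned on $\Psi(Y_{a,i})=x'_{a,i}$. Then any $k$ of the vectors $Y_a:=(Y_{a,i})_{i\leq n}$ are independent and standard Gaussian. Add noise as in Theorem B, and put $x_{a,i}:=\Psi(X_{a,i})$.

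In law, $x$ is obtained from $x'$ by resampling each entry independently with probability $\eps$. If at least one entry of the column $(x'_{a,i})_a$ is resampled, then that column becomes uniform on $G^{k+1}$. Hence the columns of $x$ are independent, each has product distributed according to $\mu$, and each is uniform given its product. So $x\in E$ with probability $\int\phi_E\,\mathrm{d}\mu^{\otimes n}$. On the other hand, $\Psi^{-1}(E)$ is a cylinder intersection whose Gaussian measure is the density of $E$, and so Theorem B applies.
\end{proof}

\section{Dependence on the composition}

We identify $\bbZ[G]$ with $\bbZ^G$, so that compositions are elements of the group ring. The map $g\mapsto g-1$ is a homomorphism from $G$ onto $I/I^2$. Hence each $I^j/I^{j+1}$ with $j\geq1$ is finitely generated and killed by $|G|$, and $I^{k+1}$ has finite index in $I$. Fix a $\bbZ$-basis $v_1,\ldots,v_r$ of $I^{k+1}$, where $r=|G|-1$. In this section all implied constants depend only on $G$ and $k$.

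Let $\Phi_E(\bn)$ be the average of $\phi_E(d)$ over those $d\in\Gamma$ with composition $\bn$.

\begin{thm}\label{thm:holder}
Let $E\subseteq\Gamma^{k+1}$ be a cylinder intersection, and let $\bn$ and $\bn'$ be compositions with $\bn-\bn'\in I^{k+1}$ and $\min_gn_g>0$. Then
\[|\Phi_E(\bn)-\Phi_E(\bn')|=O\Bigg(\sqrt{\frac{\|\bn-\bn'\|_\infty}{\min_gn_g}}\Bigg).\]
\end{thm}

\begin{proof}
We may assume that the ratio under the square root is smaller than a suitable constant. Write $\bn'-\bn=\sum_sL_sv_s$, where $L_s=O(\|\bn-\bn'\|_\infty)$, and add these terms to $\bn$ one at a time. All the intermediate vectors have entries at least $\min_gn_g/2$. So, after changing the sign of a basis vector if necessary, it suffices to treat the case $\bn'=\bn+Lv_1$, where $L\geq1$ and
\[t:=\lfloor\min_gn_g/L\rfloor\geq\|v_1\|_\infty,\]
and to prove the bound $O(t^{-1/2})$.

Let $m:=t|G|$, $\bt:=(t,\ldots,t)$ and $\bb:=\bn-L\bt\geq0$. For a composition $\bc$ of an element of $G^m$, set
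\[\psi(\bc):=\Phi_E(\bb+L\bc).\]
We must compare $\psi(\bt)$ with $\psi(\bt+v_1)$.

\step{Step 1: Self-reduction.} Given $x\in(G^m)^{k+1}$, construct a random $\tilde x\in\Gamma^{k+1}$ as follows. Repeat each of the $m$ columns of $x$ exactly $L$ times. Append fixed columns whose products have composition $\bb$. Permute the $n$ columns uniformly at random. Finally, multiply the $a^{\mathrm{th}}$ row by $\gamma_a^{-1}$ on the left and by $\gamma_{a+1}$ on the right, where $\gamma_0=\gamma_{k+1}=1$ and $\gamma_1,\ldots,\gamma_k\in\Gamma$ are independent and uniform.

If $x_0\cdots x_k$ has composition $\bc$, then $\tilde x$ is uniform among tuples whose product has composition $\bb+L\bc$. So $\tilde x\in E$ with probability $\psi(\bc)$. On the other hand, once the random choices are fixed, $\tilde x_a$ depends only on $x_a$. Therefore $\psi(\bc)$, regarded as a function of $x$, is an average of indicator functions of cylinder intersections in $(G^m)^{k+1}$.

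\step{Step 2: Fourier decay.} Write $\ee(z):=\exp(2\pi\sqrt{-1}\,z)$, and let $\|\cdot\|$ be the distance to zero in $\bbT=\bbR/\bbZ$. Let $B(\bc)$ be the probability that a uniform element of $G^m$ has composition $\bc$, and let $H(\bc):=B(\bc)\psi(\bc)$. Extend both by zero to $\bbZ^G$. For $\theta\in\bbT^G$ we have
\[\widehat H(\theta):=\sum_\bc H(\bc)\ee(\theta\cdot\bc)=\E_x\,\psi(\bc)\prod_{i=1}^m\ee\big(\theta(x_{0,i}\cdots x_{k,i})\big),\]
where on the right $x$ is uniform and $\bc$ is the composition of $x_0\cdots x_k$. By Step 1, it suffices to bound this with $\psi(\bc)$ replaced by the indicator of a cylinder intersection. One application of the Cauchy--Schwarz Inequality in each of $x_0,\ldots,x_k$ removes that indicator, and the resulting average factorizes over $i$. This gives
\[|\widehat H(\theta)|^{2^{k+1}}\leq\big(\E\,\ee(\theta\cdot v)\big)^m,\qquad v:=(g_0-g_0')(g_1-g_1')\cdots(g_k-g_k'),\]
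where the $g_a$ and $g_a'$ are independent and uniform in $G$. The expectation here is real and non-negative, being a power of a box norm.

The possible values of $v$ span $I^{k+1}$ over $\bbZ$, so each $v_s$ is a fixed integer combination of them. Since $1-\cos2\pi z\geq8\|z\|^2$, there is $c=c(G,k)>0$ such that
\begin{equation}\label{eq:decay}
|\widehat H(\theta)|\leq\exp\Big(-cm\sum_{s=1}^r\|\theta\cdot v_s\|^2\Big).
\end{equation}
Taking $E=\Gamma^{k+1}$ gives the same bound for $\widehat B$.

\step{Step 3: Inversion.} The homomorphism $\theta\mapsto(\theta\cdot v_s)_s$ maps $\bbT^G$ onto $\bbT^r$, and so preserves Haar measure. Fourier inversion and~(\ref{eq:decay}) now give
\[|H(\bt+v_1)-H(\bt)|\leq2\pi\int_{\bbT^r}\|z_1\|\exp\Big(-cm\sum_s\|z_s\|^2\Big)\,\mathrm{d}z=O(m^{-(r+1)/2}),\]
and likewise for $B$. Since $0\leq\psi\leq1$, it follows that
\[B(\bt)\,|\psi(\bt+v_1)-\psi(\bt)|\leq|H(\bt+v_1)-H(\bt)|+|B(\bt+v_1)-B(\bt)|=O(m^{-(r+1)/2}).\]
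By Stirling's formula, $1/B(\bt)=O(m^{r/2})$, which completes the proof.
\end{proof}

\section{Proof of the corners theorem}

For $x\in\Gamma^{k+1}$, put $d:=x_0\cdots x_k$ and $y_i:=(x_i\cdots x_k)^{-1}$ for $1\leq i\leq k$. The map $x\mapsto(y,d)$ is a bijection, and the $j^{\mathrm{th}}$ point of the corner~(\ref{eq:corner}) is
\[p_j(x)=\big(x_0,\ x_0x_1,\ \ldots,\ x_0\cdots x_{j-1},\ (x_{j+1}\cdots x_k)^{-1},\ \ldots,\ x_k^{-1}\big).\]
This point determines, and is determined by, the $x_a$ with $a\neq j$. Hence, for $A\subseteq\Gamma^k$, the set
\[E_A:=\{x\,|\ p_j(x)\in A\hbox{ for }j=0,\ldots,k\}\]
is a cylinder intersection, and $\Phi_{E_A}(\bn)=\Lambda_\bn(A)$.

We use the Simplex Removal Lemma~\cite{Gow,NRS,RS} in the following form. For all $k$ and $\delta>0$ there is $c>0$ such that, if a $(k+1)$-partite $k$-uniform hypergraph with parts of size $N$ contains $\delta N^k$ edge-disjoint simplices, then it contains at least $cN^{k+1}$ simplices. The next deduction is standard, and goes back to Solymosi~\cite{Sol}.

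\begin{lem}\label{lem:removal}
If $A$ has density at least $\delta$, then $E_A$ has density at least $c(k,\delta)>0$.
\end{lem}

\begin{proof}
The set $E_A$ is the set of simplices of the hypergraph whose edges are given by the conditions $p_j(x)\in A$. It contains $|A|$ tuples with product $1$, and any $k$ entries of such a tuple determine the remaining one.
\end{proof}

\begin{lem}\label{lem:cells}
There is a partition of $\Gamma^k$ into at most $D^k$ cells such that the side of any corner contained in one cell has admissible composition.
\end{lem}

\begin{proof}
Given $g_0,\ldots,g_k\in G$ and $T\subseteq V$, let $g_T$ be the ordered product of the $g_a$ with $a\in T$. Expanding $(g_0-1)\cdots(g_k-1)\in I^{k+1}$ gives
\[g_0\cdots g_k-1\equiv\sum_{T\subsetneq V}(-1)^{k-|T|}(g_T-1)\pmod{I^{k+1}}.\]
Sum this over the $n$ columns of $x$, and group the terms according to the least element missing from $T$. We obtain functions $h_0,\ldots,h_k:\Gamma^k\to I/I^{k+1}$ such that
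\[\sum_{i=1}^n(d_i-1)\equiv\sum_{j=0}^kh_j(p_j(x))\pmod{I^{k+1}}.\]
Taking $d=1$ shows that $\sum_jh_j$ vanishes identically. Therefore $(h_0,\ldots,h_k)$ has at most $D^k$ level sets, and if all the points $p_j(x)$ lie in one of them then the right-hand side above is zero.
\end{proof}

\begin{proof}[Proof of Theorem A]
For Part (2), take the largest cell from Lemma~\ref{lem:cells}. We turn to Part (1), in which we may assume that $\alpha\leq1$.

\step{Step 1.} We first reduce to the case $n_{1_G}\leq w$. If $n_{1_G}>w$, choose a uniformly random set of $2w$ coordinates, and fix the base of the corner uniformly at random outside it. This restricts $A$ to a random subset $A'$ of $(G^{2w})^k$. Let $\bn'$ be $\bn$ with its identity entry replaced by $w$. It is still admissible and $\alpha$-balanced, and $\Lambda_\bn(A)$ is the expectation of $\Lambda_{\bn'}(A')$. Since $A'$ has density at least $\delta/2$ with probability at least $\delta/2$, the result for $\bn'$ implies the result for $\bn$.

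\step{Step 2.} Now $n\leq2w$, so the probability measure $\mu:=\bn/n$ gives mass at least $\alpha/2$ to every element of $G$. Intersect $A$ with a cell from Lemma~\ref{lem:cells} to obtain a set $A'$ of density at least $\delta D^{-k}$. Lemma~\ref{lem:removal} and Corollary~\ref{cor:biased} give $c_1=c_1(G,k,\alpha,\delta)>0$ such that
\[\E\,\Lambda_{\mathbf{N}}(A')=\int\phi_{E_{A'}}\,\mathrm{d}\mu^{\otimes n}\geq c_1,\]
where $\mathbf{N}$ is the composition of a sample from $\mu^{\otimes n}$. By Chebyshev's Inequality, $\|\mathbf{N}-\bn\|_\infty>n^{2/3}$ with probability at most $|G|n^{-1/3}$. So, once $w_0$ is large, there is a composition $\bn'$ with
\[\|\bn'-\bn\|_\infty\leq n^{2/3}\qquad\hbox{and}\qquad\Lambda_{\bn'}(A')\geq c_1/2.\]

\step{Step 3.} Since $A'$ lies in one cell and $\Lambda_{\bn'}(A')>0$, the composition $\bn'$ is admissible. So is $\bn$, and their entries have the same sum, so $\bn-\bn'\in I^{k+1}$. Theorem~\ref{thm:holder} now gives
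\[\Lambda_\bn(A)\geq\Lambda_\bn(A')\geq c_1/2-O(\alpha^{-1/2}n^{-1/6}).\]
This is at least $c_1/4$ once $w_0$ is large, because $n\geq w_0$.
\end{proof}

\begin{proof}[Proof of Corollary 1]
If $G=\{1,t\}$, then $(t-1)^2=-2(t-1)$, and so $I^{k+1}=2^kI$. Thus $D=2^k$, and admissibility means that $2^k\mid w$. If $w\leq(1-\alpha)n$, then $n-w\geq\alpha w$, so the composition is $\alpha$-balanced.
\end{proof}

\begin{proof}[Proof of Corollary 2]
Let $G=\bbF_p$, and consider the homomorphism
\[I\to\bbF_p^k:\ v\mapsto\Big(\sum_gv_gg^j\Big)_{j=1}^k.\]
It is surjective, because the functions $g\mapsto g^j$ for $0\leq j\leq k$ are linearly independent on $\bbF_p$. It kills $I^{k+1}$, because the $(k+1)$-fold differences of these functions vanish. Each $I^j/I^{j+1}$ with $j\geq1$ is cyclic and killed by $p$, so $D\leq p^k$. Therefore the kernel is exactly $I^{k+1}$, and admissibility is equivalent to~(\ref{eq:powersums}).

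The map $y\mapsto y_1+\cdots+y_k$ sends the corner~(\ref{eq:corner}) to a $(k+1)$-term progression with difference $d$, and preserves uniform measure. Applying Theorem A to the preimage of the given set proves the first assertion.

For the second, take the largest level set of the map $x\mapsto(\sum_ix_i^j)_{j=1}^k$ on $\bbF_p^n$. If it contains $x,x+d,\ldots,x+kd$, then the identity
\[\sum_{s=0}^j(-1)^{j-s}\binom js(x_i+sd_i)^j=j!\,d_i^j\]
shows that $\sum_id_i^j=0$ for $j=1,\ldots,k$.
\end{proof}

\end{document}
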